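\documentclass[envcountsame,reqno]{llncs}
\usepackage{times,amsmath,amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\HWP}{\mathsf{HWP}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\str}{\mathsf{str}}
\newcommand{\fc}{\mathsf{fc}}

\begin{document}

\title{The Word Problem for Outer Automorphism Groups of Relatively
Hyperbolic Groups and 3-Manifold Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that the word problem for a finitely generated group of (outer)
automorphisms of a relatively hyperbolic group, preserving the peripheral
structure, reduces in polynomial time to word problems in the holomorphs of
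the peripheral subgroups. The algorithm works with compressed words, but
needs neither the compressed word problem nor the conjugacy problem for the
peripheral subgroups. It follows that the word problem for outer
automorphisms of the fundamental group of every closed orientable
3-manifold can be solved in polynomial time.
\end{abstract}

\section{Introduction}

A product of $n$ automorphisms of a finitely generated group $G$ may map a
generator to an element whose length is exponential in $n$. The obvious
algorithm for the word problem in $\Aut(G)$ therefore takes exponential
time, even if $G$ is free. Schleimer \cite{Schl08} obtained polynomial time
algorithms for $\Aut(G)$ and $\Out(G)$ in the free case by describing the
images of the generators with \emph{straight-line programs}. For any $G$,
this reduces the word problem for a finitely generated subgroup of
$\Aut(G)$ to the \emph{compressed word problem} for $G$, in which the input
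word is given by a straight-line program. For $\Out(G)$ one uses a
compressed simultaneous conjugacy problem.

This approach has been carried out for graph groups \cite{HLM10,LoSchl07},
limit groups \cite{Macd10} and hyperbolic groups \cite{HLS19}. Holt and
Rees \cite{HoRe22,HoRe21} solved the compressed word and conjugacy problems
in polynomial time for groups that are hyperbolic relative to free Abelian
subgroups. For free products, and more generally graph products, the
compressed problems reduce to the corresponding compressed problems for the
factors \cite{HLM12,LoSchl07}.

In this paper we consider relatively hyperbolic groups with
\emph{arbitrary} peripheral subgroups. Here the reduction to the compressed
word problem meets an obstacle, because that problem can be hard for a
peripheral subgroup whose word problem is easy. For $\SL_3(\Z)$ it is
equivalent to polynomial identity testing \cite{Loh14}. For some polycyclic
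groups it is at least as hard as identity testing for skew circuits
\cite{KoLo18}. For Thompson's groups it is $\mathsf{PSPACE}$-hard
\cite{BFLW22}.

We show that the obstacle can be avoided. The word problem for automorphisms
and for outer automorphisms of $G$ reduces in polynomial time to
\emph{uncompressed} word problems in the groups $P \rtimes F$, where $P$ is
peripheral and $F$ is a free group acting on $P$. This hypothesis cannot be
weakened, already for $G = P * \Z$. We obtain deterministic polynomial time
algorithms for groups that are hyperbolic relative to virtually polycyclic
subgroups, and for free products whose factors have a polynomial time word
problem and finitely many outer automorphisms.

Our main application concerns 3-manifolds. The word problem for the mapping
class group of a surface can be solved in quadratic time \cite{Mos95}. We
give a polynomial time algorithm for outer automorphisms of $\pi_1(M)$, for
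every closed orientable 3-manifold $M$. This solves the word problem for the
mapping class group of $M$ if $M$ is irreducible, and modulo sphere twists
in general. Connected sums with Sol manifolds are included, although no
polynomial time algorithm is known for their compressed word problems.

The proof rests on two observations. First, an automorphism changes each
peripheral letter of a geodesic only by a bounded amount in $P \rtimes F$.
This is a consequence of Farb's bounded coset penetration property
\cite{Far98}; for powers in free groups, a similar fact was used by
Alibegovi\'c \cite{Ali02}. Second, the geodesics that we meet have few
distinct factors. Hence they are words over an alphabet of polynomial size,
whose letters have short descriptions, and they can be recompressed after
each multiplication. The multiplication itself adapts ideas of Holt, Lohrey
and Schleimer \cite{HLS19}.

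\section{Preliminaries}

The length of a word $w = a_1 \cdots a_n$ is $|w| = n$. We put
$w[i:j] = a_i \cdots a_j$, which is the empty word $\varepsilon$ if $i>j$.
The \emph{shortlex order} compares words over an ordered alphabet first by
length and then lexicographically. Groups are always fixed and not part of
the input. Reductions are polynomial time Turing reductions.

\subsection{Straight-line programs}

A \emph{straight-line program} (SLP) $\dA$ is an acyclic context-free
grammar with one production for each nonterminal. Each nonterminal $A$
derives a single word $\val(A)$, and $\val(\dA)$ is the word derived from
the initial nonterminal. For a nonempty word we may assume that all
productions are of the form $A \to BC$ or $A \to a$.

For words given by SLPs, the following can be done in polynomial time, see
\cite{Lif07,Loh14,Pla94}: computing the length, computing an SLP for
$w[i:j]$, testing equality, comparing in the shortlex order, and testing
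whether one word is a factor of another. Moreover, a grammar that also has
productions $A \to B[i:j]$ can be converted into an SLP in polynomial time
\cite{Hag00}.

Let $\fc(w)$ be the least positive integer such that, for all $\ell \geq 1$,
the word $w$ has at most $\fc(w) \cdot \ell$ distinct factors of length
$\ell$.

\begin{lemma}\label{lem:recompress}
From an SLP $\dA$ for a nonempty word $w$ one can compute, in time
polynomial in $|\dA| + \fc(w)$, an SLP for $w$ whose size is bounded by a
fixed polynomial in $\fc(w) + \log |w|$.
\end{lemma}

\begin{proof}
Let $w = f_1 \cdots f_z$ be the Lempel--Ziv factorization. Thus $f_i$ is a
new letter, or the longest prefix of $f_i \cdots f_z$ that has an
occurrence starting further left in $w$. By \cite{RRRS13} we have
$z = O(\fc(w)(1+\log|w|))$. Each $|f_i|$ can be found by binary search with
compressed factor tests. If $f_i$ is not a new letter, it is a prefix of a
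power of a suffix of $f_1 \cdots f_{i-1}$, and this suffix can also be
found by binary search. This gives a grammar with $O(z(1+\log|w|))$
productions, some of the form $A \to B[i:j]$. We convert it into an SLP.
\qed
\end{proof}

\subsection{Relatively hyperbolic groups}

We follow Osin \cite{Osi06}. Let $G$ be a group with a finite symmetric
generating set $X$ and subgroups $P_1,\ldots,P_m$, called \emph{peripheral}.
Then $G$ is \emph{hyperbolic relative to} $P_1,\ldots,P_m$ if it has a
finite relative presentation with linear relative Dehn function. In this
case the $P_i$ are finitely generated. The basic example is a free product
$P_1 * \cdots * P_m * F_r$, where $F_r$ is free of rank $r$.

Consider the alphabet
$\cA = X \sqcup \bigsqcup_{i} (P_i \setminus \{1\})$. Its letters outside
$X$ are \emph{peripheral}. Paths and geodesics are taken in the Cayley graph
of $G$ with respect to $\cA$, whose metric is denoted by $d$. A word over
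$\cA$ is \emph{geodesic} if it labels a geodesic. For a symmetric set $S$
with $X \subseteq S \subseteq \cA$, let $d_S$ be the word metric with
respect to $S$. Thus $d \leq d_S \leq d_X$.

Two peripheral edges are \emph{connected} if their labels come from the same
$P_i$ and their endpoints lie in the same left coset of $P_i$. A path is
\emph{without backtracking} if no two of its peripheral edges are connected.
Geodesics have this property.

We only need the following facts, which hold after enlarging $X$ if
necessary. They are Theorem~3.26, Lemmas~2.27 and~3.2, and Theorem~3.23 of
\cite{Osi06}.
\begin{enumerate}[(R1)]
\item There is an integer $\nu \geq 1$ such that every vertex on one side of
a geodesic triangle has $d_X$-distance at most $\nu$ from a vertex on one of
the other sides.
\item There is $M$ such that, if a peripheral edge of a cycle of length $n$
is connected to no other edge of the cycle, then its endpoints have
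$d_X$-distance at most $Mn$.
\item For all $\lambda,c,k$ there is $\eta$ with the following property.
Take two $(\lambda,c)$-quasigeodesics without backtracking whose initial
vertices, and whose terminal vertices, have $d_X$-distance at most $k$.
Let $e$ be a peripheral edge of one of them whose endpoints have
$d_X$-distance more than $\eta$. Then $e$ is connected to an edge $e'$ of
the other one, and corresponding endpoints of $e$ and $e'$ have
$d_X$-distance at most $\eta$.
\end{enumerate}
By drawing a diagonal, (R1) extends to geodesic quadrilaterals with $2\nu$
in place of $\nu$. It also implies that $d$ is Gromov hyperbolic. For outer
automorphisms we use one more fact \cite{Osi06e,Osi16}.
\begin{enumerate}[(R1)]
\setcounter{enumi}{3}
\item If all $P_i$ are proper and $G$ is not virtually cyclic, then $G$
contains two elements that are loxodromic for $d$ and have four distinct
limit points.
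\end{enumerate}
Finite groups count as virtually cyclic.

\subsection{Automorphism groups and holomorphs}

Let $\Gamma \leq \Aut(G)$ be generated as a monoid by a finite set $\Phi$.
The word problem for $\Gamma$ asks whether a given word over $\Phi$
represents the identity. The word problem for the image of $\Gamma$ in
$\Out(G)$ asks whether it represents an inner automorphism. The complexity
of a word problem does not change, up to reductions, when we pass to a
subgroup of finite index.

Let $P$ be a group with a finite symmetric generating set $Y$, and let
$\Psi \subseteq \Aut(P)$ be finite. The free group $F(\Psi)$ acts on $P$,
and in $P \rtimes F(\Psi)$ we have $\psi p \psi^{-1} = \psi(p)$. The
\emph{holomorph word problem} $\HWP(P,\Psi)$ is the following:

\medskip
\noindent
INPUT: An uncompressed word $w$ over $Y \cup \Psi^{\pm 1}$.\\
QUESTION: Is $w = 1$ in $P \rtimes F(\Psi)$?

\medskip
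\noindent
Equivalently, we ask whether $\psi_1(y_1) \cdots \psi_k(y_k) = 1$ for given
$y_i \in Y$ and words $\psi_i$ over $\Psi^{\pm 1}$. The word problem for
$\langle \Psi \rangle \leq \Aut(P)$ reduces to this problem, and
$\HWP(P,\emptyset)$ is the word problem for $P$. Let $\cH$ be the class of
finitely generated groups $P$ such that $\HWP(P,\Psi)$ can be solved in
polynomial time for every finite $\Psi$.

\begin{lemma}\label{lem:H}
A finitely generated group $P$ belongs to $\cH$ in each of the following
cases.
\begin{enumerate}[(1)]
\item The compressed word problem for $P$ can be solved in polynomial time.
\item A characteristic subgroup of finite index belongs to $\cH$.
\item $P$ is virtually polycyclic.
\item $P$ has a polynomial time word problem and $\Out(P)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), SLPs for the elements $\psi_i(y_i)$ can be computed in polynomial
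time \cite{Schl08}. For (2), if $P'$ is the subgroup, then
$P' \rtimes F(\Psi)$ has finite index in $P \rtimes F(\Psi)$. For (3), we may
assume by (2) that $P$ is polycyclic. Then $P \rtimes \Aut(P)$ embeds in
some $\GL_n(\Z)$ \cite{Mer70}. In case (4), a subgroup $F'$ of finite index
in $F(\Psi)$ acts by inner automorphisms. Since $F'$ is free, we have
$P \rtimes F' \cong P \times F'$.
\qed
\end{proof}

\section{Main results}

Our first result is a transfer theorem. Its proof occupies
Sections~\ref{sec:letters}--\ref{sec:inner}.

\begin{theorem}\label{thm:main}
Let the finitely generated group $G$ be hyperbolic relative to proper
subgroups $P_1,\ldots,P_m$. Let $\Gamma \leq \Aut(G)$ be finitely generated
and permute the conjugacy classes of the $P_i$. Then there are finite sets
$\Psi_i \subseteq \Aut(P_i)$ such that the word problems for $\Gamma$ and
for its image in $\Out(G)$ reduce to
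$\HWP(P_1,\Psi_1),\ldots,\HWP(P_m,\Psi_m)$. In particular, both can be
solved in polynomial time if all $P_i$ belong to $\cH$.
\end{theorem}

The holomorph word problems are needed here. Take any $P$ and $\Psi$, and
let $G = P * \langle t \rangle$. Let $p \in P$ act on $G$ by fixing $P$ and
mapping $t$ to $tp$, and extend each $\psi \in \Psi$ by fixing $t$. This
defines a homomorphism $P \rtimes F(\Psi) \to \Aut(G)$ that is injective on
$P$. So $\HWP(P,\Psi)$ reduces to the word problem for its image $\Gamma$.

In the next two cases the condition on $\Gamma$ holds automatically.

\begin{corollary}\label{cor:polycyclic}
Let the finitely generated group $G$ be hyperbolic relative to proper
virtually polycyclic subgroups. Then every finitely generated subgroup of
$\Aut(G)$ or $\Out(G)$ has a polynomial time word problem.
\end{corollary}

\begin{proof}
Virtually cyclic peripheral subgroups can be omitted
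\cite[Theorem~2.40]{Osi06}. A subgroup of $G$ is virtually cyclic, is
conjugate into a peripheral subgroup, or contains $F_2$ \cite{Tuk94}. So an
automorphism maps each $P_i$ into a conjugate of some $P_j$, and so does its
inverse. Distinct conjugates of peripheral subgroups have finite
intersection \cite{Osi06}, so these inclusions are equalities. Now apply
Theorem~\ref{thm:main} and Lemma~\ref{lem:H}.
\qed
\end{proof}

\begin{corollary}\label{cor:free}
Let $G = P_1 * \cdots * P_m * F_r$ with $(m,r) \neq (1,0)$. Assume that each
$P_i$ is nontrivial, freely indecomposable, not infinite cyclic, and belongs
to $\cH$. Then every finitely generated subgroup of $\Aut(G)$ or $\Out(G)$
has a polynomial time word problem.
\end{corollary}

\begin{proof}
By the Kurosh subgroup theorem, $\Aut(G)$ permutes the conjugacy classes of
the $P_i$.
\qed
\end{proof}

For instance, Thompson's group $T$ has a polynomial time word problem and
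$\Out(T)$ is finite \cite{Bri96}. So Corollary~\ref{cor:free} applies to
$T * F_r$, whose compressed word problem is $\mathsf{PSPACE}$-hard
\cite{BFLW22}.

The following theorem will be deduced from Corollary~\ref{cor:free} in
Section~\ref{sec:three}.

\begin{theorem}\label{thm:three}
Let $M$ be a closed, connected, orientable 3-manifold. Then every finitely
generated subgroup of $\Aut(\pi_1(M))$ or $\Out(\pi_1(M))$ has a polynomial
time word problem.
\end{theorem}

Let $\Mod(M)$ be the group of isotopy classes of orientation-preserving
diffeomorphisms of $M$. It is finitely presented \cite{HaMc90}. The kernel
of $\Mod(M) \to \Out(\pi_1(M))$ is generated by sphere twists
\cite[Proposition~2.1]{HaWa10}, and these are trivial if $M$ is irreducible.
Hence we obtain:

\begin{corollary}\label{cor:mcg}
For $M$ as in Theorem~\ref{thm:three}, the quotient of $\Mod(M)$ by the
sphere twists has a polynomial time word problem. If $M$ is irreducible,
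then so does $\Mod(M)$.
\end{corollary}

\section{Simple facts for peripheral letters}\label{sec:letters}

Until the end of Section~\ref{sec:inner}, let $G$ and $\Gamma$ be as in
Theorem~\ref{thm:main}. After passing to a subgroup of finite index, we may
assume that $\Gamma$ preserves the conjugacy class of each $P_i$. Fix a
finite monoid generating set $\Phi$ of $\Gamma$ that contains the identity.
For $\alpha \in \Phi$ and $1 \leq i \leq m$, fix $g_{\alpha,i} \in G$ and
$\alpha^{(i)} \in \Aut(P_i)$ with
$$
\alpha(p) = g_{\alpha,i}\, \alpha^{(i)}(p)\, g_{\alpha,i}^{-1}
\quad\text{for all } p \in P_i .
$$
Put $\Psi_i = \{\alpha^{(i)} \mid \alpha \in \Phi\}$. All algorithms may use
oracles for the problems $\HWP(P_i,\Psi_i)$.

A peripheral letter $p \in P_i$ is stored by a \emph{name}. This is a word
over the generators of $P_i \rtimes F(\Psi_i)$ that represents $p$. The
oracle tells us whether two names denote the same letter. From a name for
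$p$ we get a name for $\alpha^{(i)}(p)$ by adding two symbols.

\begin{lemma}\label{lem:short}
Let $K$ be a constant. Given a word $w$ over $\cA$ with $|w| \leq K$, we can
decide in polynomial time whether $w=1$ in $G$.
\end{lemma}

\begin{proof}
Suppose that $w=1$ and that $w$ contains a peripheral letter. We claim that
one of the following holds:
\begin{enumerate}[(a)]
\item Some peripheral letter $p$ of $w$ satisfies $d_X(1,p) \leq M|w|$.
\item There is a factor $pzq$ of $w$, where $p,q$ are peripheral letters from
the same $P_i$ and $z \in X^*$ represents an element of $P_i$.
\end{enumerate}
If no two peripheral edges of the cycle labelled $w$ are connected, then (R2)
gives (a). Otherwise choose two connected edges such that the subpath
$\sigma$ between them is as short as possible. If $\sigma$ has no peripheral
edge, then (b) holds. If it has a peripheral edge $e$, close $\sigma$ to a
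cycle with at most one edge from the coset of the two chosen edges. By
minimality, $e$ is connected to no other edge of this cycle. So (R2) gives
(a), and the claim is proved.

For words of bounded length, (a) and (b) can be tested with finite tables and
boundedly many oracle calls. In case (a) we replace $p$ by a word over $X$ of
length at most $M|w|$. In case (b) we replace $pzq$ by a single letter or by
$\varepsilon$. Each step lowers the number of peripheral letters, so there
are at most $K$ steps and all lengths stay bounded. If neither case applies
while a peripheral letter remains, then $w \neq 1$. Otherwise we arrive at a
word of bounded length over $X$ and consult a table.
\qed
\end{proof}

By an \emph{alphabet} we mean from now on a finite, linearly ordered,
symmetric set $S$ with $X \subseteq S \subseteq \cA$. It is given by a list
with one name for each peripheral letter. We say that $S$ \emph{covers}
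$g \in G$ if some geodesic word over $S$ represents $g$. Here, as always,
geodesic refers to $d$. In this case let $\NF_S(g)$ be the lexicographically
least such word. It is also the shortlex least word over $S$ for $g$. Every
factor $y$ of $\NF_S(g)$ satisfies $y = \NF_S(y)$.

\begin{lemma}\label{lem:letters}
Fix $\alpha \in \Phi$ and $b \in G$. From an alphabet $S$ we can compute in
polynomial time an alphabet $S'$ with the following properties.
\begin{enumerate}[(1)]
\item If $S$ covers $g$, then $S'$ covers $\alpha(g)b$.
\item $|S'| = O(|S|)$, and the maximal length of a name grows by at most an
additive constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a geodesic word over $S$ for $g$. Replace each letter $x \in X$ by
a fixed word over $X$ for $\alpha(x)$. Replace each peripheral letter
$p \in P_i$ by $g_{\alpha,i}\,\alpha^{(i)}(p)\,g_{\alpha,i}^{-1}$, where
$g_{\alpha,i}$ is written over $X$ and $\alpha^{(i)}(p)$ is one letter. Let
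$\sigma$ be the resulting path from $1$ to $\alpha(g)$.

Both $\alpha$ and $\alpha^{-1}$ are Lipschitz for $d$. Hence $\sigma$ is a
quasigeodesic with constants independent of $u$. A peripheral edge of $u$ in
the coset $hP_i$ yields an edge of $\sigma$ in the coset
$\alpha(h) g_{\alpha,i} P_i = \alpha(hP_i)\, g_{\alpha,i}$. Distinct cosets
of $P_i$ yield distinct cosets, so $\sigma$ is without backtracking.

Apply (R3) to $\sigma$ and a geodesic from $1$ to $\alpha(g)b$. Let $C_i$ be
the finite set of all $c \in P_i$ with $d_X(1,c) \leq \eta$. Every peripheral
letter from $P_i$ on the geodesic lies in $C_i$ or has the form
$c\,\alpha^{(i)}(p)\,c'$, where $c,c' \in C_i$ and $p$ is a letter of $S$ from
$P_i$. Let $S'$ consist of $X$ and all nontrivial letters of these two kinds,
with duplicates removed.
\qed
\end{proof}

\section{Algorithms for compressed geodesics}

In this section an alphabet $S$ is part of the input. We show how to multiply
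two compressed geodesic words, provided that $S$ covers their product.
Comparing words through short connecting paths, and locating the centre of a
triangle by binary search, are techniques from \cite{HLS19}. Here the set of
connecting paths has polynomial size rather than constant size.

Put $\mu = 2\nu+1$, and let $W$ be the set of all words over $S$ of length at
most $9\mu$. Let $w = x_1 \cdots x_r$ with $x_i \in S$, and let $s,t \in W$.
We define $L(w,s,t)$ as the set of all words $y_1 \cdots y_r$ with
$y_i \in S \cup \{\varepsilon\}$ for which there are $t_0,\ldots,t_r \in W$
such that
$$
t_0 = s, \qquad t_r = t, \qquad t_{i-1}\, y_i = x_i\, t_i
\text{ in } G \quad (1 \leq i \leq r).
$$
The set $L(w,\varepsilon,\varepsilon)$ contains $w$, and all its members are
equal to $w$ in $G$. Its shortlex least member is the \emph{straightening}
$\str(w)$.

\begin{lemma}\label{lem:computestr}
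From an SLP for $w \in S^*$ we can compute an SLP for $\str(w)$ in polynomial
time.
\end{lemma}

\begin{proof}
For each nonterminal $A$ and all $s,t \in W$ we decide whether
$L(\val(A),s,t)$ is empty. If it is not, we introduce a nonterminal $A_{s,t}$
for its shortlex least member. For a production $A \to a$ this is done with
Lemma~\ref{lem:short}. For $A \to BC$ we have
$$
L(\val(A),s,t) = \bigcup_{r \in W} L(\val(B),s,r)\, L(\val(C),r,t).
$$
The least member of a product of two sets of words is the product of their
least members. So we compare the words derived from $B_{s,r}C_{r,t}$, for
those $r$ for which both nonterminals exist, and take a least one as the
right-hand side for $A_{s,t}$. Since $|W|$ is polynomial in $|S|$, this takes
polynomial time.
\qed
\end{proof}

\begin{lemma}\label{lem:follow}
Let $w = uav$, where $u,v \in S^*$ are geodesic and $a \in X^*$ has length at
most $\nu$. Assume that $S$ covers $w$, and read $w$ and $z = \NF_S(w)$ as
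paths from $1$. If the endpoint of $u$ has $d_S$-distance at most $\nu+1$
from a vertex of $z$, then $\str(w) = z$.
\end{lemma}

\begin{proof}
Let $z_0,\ldots,z_n$ be the vertices of $z$, and let $z_r$ be the vertex from
the assumption. All vertices of the subpath $a$ have $d_S$-distance at most
$\mu$ from $z_r$. Hence $|u| \leq r+\mu$ and $|v| \leq n-r+\mu$, which gives
$n \leq |w| \leq n+3\mu$.

Every vertex $y$ of $w$ has $d_S$-distance at most $3\mu$ from $z$. To see
this for $y$ on $u$, apply (R1) to the triangle formed by $u$, by $z[1:r]$,
and by a geodesic of length at most $\mu$. Either $y$ has $d_X$-distance at
most $\nu$ from $z$, or it has $d$-distance at most $\nu+\mu$ from the
endpoint of $u$. In the second case we walk along the geodesic $u$ and get
$d_S(y,z_r) \leq \nu+2\mu$. The argument for $v$ is symmetric.

Let $w_i$ be the vertex at position $i$ of $w$. From
$n \leq d(1,w_i) + |w| - i$ we get $i-3\mu \leq d(1,w_i) \leq i$. If
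$d_S(w_i,z_j) \leq 3\mu$, then $|i-j| \leq 6\mu$. Walking along $z$, we obtain
$$
d_S(w_i, z_{\min(i,n)}) \leq 9\mu .
$$
Choose $t_i \in W$ leading from $w_i$ to $z_{\min(i,n)}$, with
$t_0 = t_{|w|} = \varepsilon$. These words show that
$z \in L(w,\varepsilon,\varepsilon)$. Since $z$ is the shortlex least word
over $S$ that equals $w$ in $G$, we have $\str(w)=z$.
\qed
\end{proof}

The assumption on the endpoint of $u$ always holds if $v = \varepsilon$.

\begin{proposition}\label{prop:mult}
From SLPs for geodesic words $u,v \in S^*$ we can compute in polynomial time
an SLP for a word over $S$ that equals $uv$ in $G$. If $S$ covers $uv$, this
word is $\NF_S(uv)$.
\end{proposition}

\begin{proof}
Read $uv$ as a path from $1$. Let $u_0,\ldots,u_k$ be the vertices of $u$ and
$v_0,\ldots,v_l$ those of $v$, so that $u_k = v_0$. Call $i$ \emph{close} if
$d_X(u_i,v_j) \leq \nu$ for some $j$. This means that
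\begin{equation}\label{eq:close}
u[i+1:k]^{-1}\, a = v[1:j] \quad \text{in } G
\end{equation}
for some $j$ and some $a \in X^*$ with $|a| \leq \nu$. Then
$|j-(k-i)| \leq \nu$, so there are boundedly many pairs $(j,a)$ to try.

Equation \eqref{eq:close} holds if and only if its two sides have the same
straightening. Indeed, straightening preserves the group element.
Conversely, if \eqref{eq:close} holds, then $S$ covers the common value, and
Lemma~\ref{lem:follow} applies to both sides. By Lemma~\ref{lem:computestr}
we can therefore test in polynomial time whether $i$ is close.

The index $k$ is close. By binary search we find a close index $i$ such that
$i=0$ or $i-1$ is not close. This requires no monotonicity, as we only
maintain a close upper end and a lower end that is not close. Take $j$ and
$a$ as in \eqref{eq:close}, put
$$
w = u[1:i]\; a\; v[j+1:l],
$$
and output $\str(w)$. It equals $uv$ in $G$.

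Assume that $S$ covers $uv$, and let $z = \NF_S(uv)$. If $i=0$, then $u_i$
lies on $z$. Otherwise $i-1$ is not close, so by (R1) the vertex $u_{i-1}$
has $d_X$-distance at most $\nu$ from $z$. In both cases $u_i$ has
$d_S$-distance at most $\nu+1$ from $z$. Lemma~\ref{lem:follow} gives
$\str(w)=z$.
\qed
\end{proof}

\section{Factors of normal forms}

Proposition~\ref{prop:mult} may enlarge an SLP by a polynomial factor, and
Lemma~\ref{lem:letters} may enlarge the alphabet by a constant factor. We
will apply both an unbounded number of times. The next lemma allows us to
undo the growth after each step. It is essential that its bound does not
depend on $S$.

A \emph{product chain} is a sequence $g_1,\ldots,g_N$ in $G$ such that each
$g_k$ lies in $X \cup \{1\}$ or is a product $g_a g_b$ with $a,b<k$.

\begin{lemma}\label{lem:factors}
There is a constant $\kappa$ with the following property. Let the alphabet
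$S$ cover all members of a product chain $g_1,\ldots,g_N$. Then, for every
$\ell \geq 1$, the words $w_k = \NF_S(g_k)$ together have at most
$\kappa N(\ell+N)$ distinct factors of length $\ell$.
\end{lemma}

\begin{proof}
For each product $g_k = g_ag_b$ consider the geodesic triangle with sides
$w_a$, $w_b$, $w_k$. The \emph{cut} of $w_k$ is its last vertex that has
$d_X$-distance at most $\nu$ from the side $w_a$. By (R1), every later vertex
has $d$-distance at most $\nu$ from the side $w_b$. Every earlier vertex has
$d$-distance at most $2\nu$ from the side $w_a$. This follows from (R1) for
the triangle formed by initial parts of $w_k$ and $w_a$ and a geodesic of
length at most $\nu$ starting at the cut.

Put $D = 2\nu N$ and $R = D+2\nu+1$. Let $y$ be a subpath of length $\ell$ of
some $w_k$. There are at most $2NR$ such subpaths that come closer than $R$
to an end of their word. For any other $y$, let $\sigma_0$ be its extension
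by $R$ edges on each side.

We construct geodesics $\sigma_0,\sigma_1,\ldots$, each a subpath of a
translate of some $w_k$. Suppose that $\sigma_t$ lies in a translate of $w_k$,
that $g_k=g_ag_b$, and that $\sigma_t$ does not contain the cut. Then both
endpoints of $\sigma_t$ have $d$-distance at most $2\nu$ from the same side,
$w_a$ or $w_b$, of the translated triangle. Let $\sigma_{t+1}$ be the part of
that side between two such nearby vertices.

The index $k$ decreases, so there are fewer than $N$ steps. The endpoints of
each $\sigma_t$ are thus within $d$-distance $D$ of those of $\sigma_0$, and
$$
2 \leq \ell+2R-2D \leq |\sigma_t| \leq \ell+2R+2D .
$$
By the lower bound we never reach an index $k$ with $g_k \in X \cup \{1\}$.
So the construction ends with a subpath $\sigma$ of a translate of some
$w_{k'}$ that contains its cut.

Join the endpoints of $\sigma_0$ and $\sigma$ by geodesics of length at most
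$D$. The endpoints of $y$ have $d$-distance at least $R-D>2\nu$ from these
two geodesics. By (R1) for quadrilaterals, they have $d_X$-distance at most
$2\nu$ from vertices of $\sigma$. Hence the label of $y$ equals $c\,y'c'$ in
$G$, where
\begin{itemize}
\item $d_X(1,c) \leq 2\nu$ and $d_X(1,c') \leq 2\nu$,
\item $y'$ is read along $w_{k'}$, forwards or backwards, from a vertex
within distance $\ell+2R+2D$ of the cut, and
\item the length of $y'$ differs from $\ell$ by at most $4\nu$.
\end{itemize}
This leaves $O(N(\ell+N))$ possibilities for the group element represented
by $y$. As a factor of a normal form, the label of $y$ is determined by this
element.
\qed
\end{proof}

\begin{corollary}\label{cor:chain}
Given a product chain $g_1,\ldots,g_N$, described by its products, and an
alphabet $S$ that covers all $g_k$, we can compute SLPs for all $\NF_S(g_k)$
in polynomial time. Their sizes are polynomial in $N$, and only $O(N^2)$
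letters of $S$ occur in these words.
\end{corollary}

\begin{proof}
We treat the $g_k$ in order. For $g_k \in X \cup \{1\}$ we use
Lemma~\ref{lem:short}. For a product we apply Proposition~\ref{prop:mult} and
then Lemma~\ref{lem:recompress}. We have $|\NF_S(g_k)| \leq 2^N$, and
$\fc(\NF_S(g_k)) = O(N^2)$ by Lemma~\ref{lem:factors}. So all stored SLPs
have size bounded by one polynomial in $N$. The last claim is the case
$\ell=1$ of Lemma~\ref{lem:factors}.
\qed
\end{proof}

\section{Computing a product of automorphisms}

We can now combine the two observations from the introduction. Composing with
an automorphism on the left tells us which letters may occur. Composing on
the right gives a product chain, with which we find the letters that do
occur.

\begin{proposition}\label{prop:images}
Fix a finite set $Z \subseteq G$. Given
$\alpha_1,\ldots,\alpha_n \in \Phi$, let
$\varphi = \alpha_n \circ \cdots \circ \alpha_1$. We can compute in
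polynomial time an alphabet $S$ that covers all $\varphi(z)$ with $z \in Z$,
together with SLPs for the words $\NF_S(\varphi(z))$.
\end{proposition}

\begin{proof}
We may assume that $Z$ is a $d_X$-ball around $1$ that contains $\alpha(x)$
for all $\alpha \in \Phi$ and $x \in X$. For $0 \leq i \leq j \leq n$ let
$\varphi_{i,j} = \alpha_j \circ \cdots \circ \alpha_{i+1}$, where
$\varphi_{j,j}$ is the identity. Put
$$
E_j = \{ \varphi_{i,j}(z) \mid 0 \leq i \leq j,\ z \in Z \}.
$$
The set $E_j$ can be listed as a product chain of length $O(j+1)$. For this,
let $i$ decrease from $j$ to $0$, and for each $i$ list the $z$ by increasing
$d_X(1,z)$. For $x \in X$ we have
$$
\varphi_{i,j}(x) = \varphi_{i+1,j}(\alpha_{i+1}(x)) \quad (i<j),
\qquad
\varphi_{i,j}(zx) = \varphi_{i,j}(z)\, \varphi_{i,j}(x).
$$
So each entry lies in $X \cup \{1\}$, is an earlier entry, or is a product of
two earlier entries.

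For $j=0,\ldots,n$ we compute an alphabet $S_j$ that covers $E_j$, and SLPs
for the normal forms of all elements of $E_j$. Let $S_0$ be a fixed alphabet
that covers $E_0=Z$. For $j \geq 1$, let $R_{j-1}$ consist of $X$, the letters
that occur in the normal forms from stage $j-1$, and their inverses. It
covers $E_{j-1}$. Apply Lemma~\ref{lem:letters} to $R_{j-1}$ with
$\alpha=\alpha_j$ and $b=1$, add the letters of $S_0$, and call the result
$S_j$. Since $E_j = \alpha_j(E_{j-1}) \cup Z$, it covers $E_j$. The normal
forms with respect to $S_j$ are then computed from scratch by
Corollary~\ref{cor:chain}.

By that corollary, $|R_{j-1}| = O(j^2)$, and hence $|S_j| = O(j^2)$. By
Lemma~\ref{lem:letters}, the names in $S_j$ have length $O(j)$. So each stage
takes time polynomial in $n$. Finally,
$\varphi(z) = \varphi_{0,n}(z) \in E_n$.
\qed
\end{proof}

\section{Recognizing inner automorphisms}\label{sec:inner}

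In free groups and graph groups, a conjugating element can be recovered from
the first halves of reduced words for the images of the generators
\cite{HLM10,Schl08}. We need a coarse version of this. The error has to be
bounded in $d_X$, and not only in $d$, since we have no algorithm for
conjugacy in the peripheral subgroups.

\begin{lemma}\label{lem:middle}
Assume that $G$ is not virtually cyclic. There are finite sets
$F,B \subseteq G$ and a constant $\rho$ with the following property. For
every $c \in G$ there is $f \in F$ such that every geodesic word $z$ for
$cfc^{-1}$ has a prefix $p$ with
$$
\big|\,|p| - |z|/2\,\big| \leq \rho \qquad\text{and}\qquad c \in pB .
$$
\end{lemma}

\begin{proof}
Write $(g \mid h) = \frac12 (d(1,g)+d(1,h)-d(g,h))$. By hyperbolicity there is
$\delta$ with $(g \mid h) \geq \min\{(g \mid k),(k \mid h)\} - \delta$ for all
$g,h,k$. Let $x,y$ be as in (R4). Their limit points are distinct, so there is
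$C_0$ that bounds $(g \mid h)$ for any two different members $g,h$ of
$\{x^{\pm t},y^{\pm t}\}$, for all $t \geq 1$. Put $C = C_0+\delta$. Let
$F = \{x^t,y^t\}$, where $t$ is so large that for each $f \in F$ a fixed
geodesic $[1,f]$ has a vertex $q_f$ at distance more than $C+2\nu$ from both
ends.

Let $c \in G$. At most one $g \in \{x^{\pm t},y^{\pm t}\}$ satisfies
$(c^{-1} \mid g) > C$. So there is $f \in F$ with $(c^{-1} \mid f) \leq C$ and
$(c^{-1} \mid f^{-1}) \leq C$. Consider a geodesic quadrilateral with corners
$c^{-1}, 1, f, fc^{-1}$. We take $[1,f]$ as one side, and the path labelled $z$
from $c^{-1}$ to $fc^{-1}$ as the opposite side.

If $q_f$ were within distance $2\nu$ of the side from $1$ to $c^{-1}$, then
$(c^{-1} \mid f) \geq d(1,q_f)-2\nu > C$. After multiplying by $f^{-1}$, the
same argument excludes the side from $f$ to $fc^{-1}$. By (R1) for
quadrilaterals, there are a prefix $p$ of $z$ and an element $e$ with
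$d_X(1,e) \leq 2\nu$ such that $c^{-1}pe = q_f$. Thus $c = p\,e\,q_f^{-1}$, and
we let $B$ be the set of all possible $e\,q_f^{-1}$.

Finally, the vertex $c^{-1}p$ has distance at most $d(1,f)+2\nu$ from both $1$
and $f$. Hence both $|p|$ and $|z|-|p|$ differ from $d(1,c)$ by at most
$d(1,f)+2\nu$. This gives $\rho$.
\qed
\end{proof}

\noindent
{\it Proof of Theorem~\ref{thm:main}.}
Let $\varphi$ be given by a word over $\Phi$. By
Proposition~\ref{prop:images} we compute geodesic words for all $\varphi(x)$
with $x \in X$. Then $\varphi$ is the identity if and only if each of them has
length at most one and equals $x$ in $G$. This is tested with
Lemma~\ref{lem:short}.

It remains to decide whether $\varphi$ is inner. If $G$ is virtually cyclic,
then $\Out(G)$ is finite and there is nothing to do. Otherwise take $F$, $B$,
$\rho$ from Lemma~\ref{lem:middle}, and apply Proposition~\ref{prop:images}
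with $Z = X \cup F$. By Lemma~\ref{lem:middle}, $\varphi$ is inner if and only
if there are $f \in F$, $b \in B$ and a prefix $p$ of $z=\NF_S(\varphi(f))$
with $\big||p|-|z|/2\big| \leq \rho$ such that
\begin{equation}\label{eq:inner}
\varphi(x) \cdot p = p \cdot (bxb^{-1}) \quad \text{for all } x \in X .
\end{equation}
There are boundedly many triples $(f,b,p)$, and we can compute SLPs for the
words $p$.

Fix geodesic words for the finitely many elements $bxb^{-1}$ and add their
letters to $S$. By Lemma~\ref{lem:letters}, with $\alpha$ the identity, we can
enlarge $S$ further so that it covers all elements $p\,(bxb^{-1})$. Now apply
Proposition~\ref{prop:mult} to both sides of \eqref{eq:inner}. If the outputs
are the same word, the equation holds. Conversely, if the equation holds, then
$S$ covers both sides, and both outputs are the normal form of the same
element. So \eqref{eq:inner} can be tested in polynomial time.
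\qed

\section{3-manifold groups}\label{sec:three}

In this section we prove Theorem~\ref{thm:three}. For background see
\cite{AFW15}. Let $N$ be a closed, connected, orientable, irreducible
3-manifold. By geometrization, one of the following holds:
\begin{enumerate}[(a)]
\item $\pi_1(N)$ is virtually polycyclic.
\item $N$ is hyperbolic or has a hyperbolic JSJ piece.
\item $N$ is Seifert fibred over a hyperbolic orbifold.
\item $N$ is not geometric, and all its JSJ pieces are Seifert fibred.
\end{enumerate}
In case (d) we use Britton reduction on a short sequence of compressed words,
as Lohrey \cite{Loh21} does for cyclic edge groups.

\begin{proposition}\label{prop:irredH}
The group $\pi_1(N)$ belongs to $\cH$.
\end{proposition}

\begin{proof}
Case (a) is Lemma~\ref{lem:H}(3). For (b) and (c) we use
Lemma~\ref{lem:H}(1). The compressed word problem can be solved in polynomial
time for graph groups \cite{LoSchl07}, hyperbolic groups \cite{HLS19} and
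finitely generated nilpotent groups \cite{HLM12}. This property passes to
finitely generated subgroups, finite direct products and finite extensions
\cite{Loh14}. In case (b), a subgroup of finite index embeds in a graph group
\cite{Ago13,PrWi18}. In case (c), a subgroup of finite index has the form
$$
\Big\langle a_1,b_1,\ldots,a_g,b_g,z \;\Big|\; z \text{ central},\
\prod_i [a_i,b_i] = z^e \Big\rangle .
$$
It maps to the Heisenberg group $\langle x,y \rangle$ by $a_1 \mapsto x^e$,
$b_1 \mapsto y$, $z \mapsto [x,y]$, with the other generators mapped to $1$.
This map is injective on $\langle z \rangle$. So the subgroup embeds in the
product of a surface group and a nilpotent group.

In case (d), some finite cover of $N$ has only JSJ pieces $\Sigma \times S^1$
with $\Sigma$ an orientable surface with boundary and $\chi(\Sigma)<0$
\cite{KaLe98}. Further finite covers keep this property. By
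Lemma~\ref{lem:H}(2) we may therefore assume that $N$ itself has it. Choose a
base point on each JSJ torus, and let one of them be the base point $*$ of
$N$. After cutting along the tori, each piece has one base point on each
boundary torus. Fix a finite generating set for the fundamental groupoid of
each piece with these base points.

Let $\Psi \subseteq \Aut(\pi_1(N))$ be finite. By Waldhausen's theorem
\cite{Wal68} and the uniqueness of the JSJ decomposition, each
$\psi \in \Psi^{\pm1}$ has the form $\gamma \mapsto c\, h(\gamma)\, c^{-1}$.
Here $h$ is a homeomorphism that permutes the pieces and the base points, and
$c$ is a path from $*$ to $h(*)$. For a product $\psi_1 \cdots \psi_k$ the
homeomorphism is $h_1 \cdots h_k$ and the path is
$$
c_1 \cdot h_1(c_2) \cdots (h_1 \cdots h_{k-1})(c_k).
$$
If $y$ is a generator of one piece, then $(h_1 \cdots h_j)(y)$ has an SLP of
size $O(j+1)$ over the generators of a single piece. So it suffices to decide
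whether a loop $\gamma_1 \cdots \gamma_r$ at $*$ is null-homotopic, where each
$\gamma_i$ is a path in one piece and is given by an SLP.

We first merge consecutive paths that meet on the same side of a torus. If
$r=1$, we solve the compressed word problem in $F_s \times \Z$, the group of
the piece, which embeds in $\pi_1(N)$. Let $r \geq 2$, and suppose that the
loop is null-homotopic. Then some $\gamma_i$ is a loop that is homotopic,
within its piece, into the boundary torus containing its base point. Indeed,
a lift of the whole loop gives a path with $r-1$ edges in the Bass--Serre
tree, and both ends of this path lie on the edge that corresponds to the
lift of $*$. Either this path backtracks, which gives such a $\gamma_i$, or it
consists of that edge, and then $\gamma_1$ is as claimed.

The boundary subgroup has the form
$\langle b \rangle \times \Z \leq F_s \times \Z$. To test $\gamma_i$ for
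membership, we compute its $\Z$-coordinate and an SLP for its reduced
$F_s$-coordinate \cite{Schl08}. The length of the latter determines a possible
exponent of $b$ up to sign, and we test both signs. If no $\gamma_i$ passes,
we reject. Otherwise we rewrite one such $\gamma_i$ in the piece on the other
side of the torus, using the gluing matrix, and merge again. This lowers $r$.

The exponents involved are at most a constant times the length of the word
for $\gamma_i$. So each step multiplies the total length of the uncompressed
words by at most a constant. All exponents therefore have polynomially many
bits, and each step adds only polynomially many productions.
\qed
\end{proof}

For outer automorphisms of $\pi_1(N)$ we need one more observation.

\begin{lemma}\label{lem:extension}
Let $E$ be a group with a normal subgroup $A \in \cH$ such that $E/A$ is
automatic. Then $E$ has a polynomial time word problem.
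\end{lemma}

\begin{proof}
Let $Y$ be a finite generating set of $E$, and let $w$ be a word over
$Y^{\pm1}$. We first test whether $w=1$ in $E/A$. If so, we compute the normal
forms in $E/A$ of all prefixes of $w$. Filling the strips between consecutive
normal forms, as in \cite[Theorems~2.3.10 and~2.3.12]{Eps92}, gives in
polynomial time a product $\prod_i u_i r_i u_i^{-1}$ that is freely equal to
$w$. The $r_i$ come from a fixed finite set of relators of $E/A$, so each
represents a fixed element of $A$. The letters of $Y$ act on $A$ by
conjugation. Whether the product is trivial is thus a holomorph word problem
for $A$.
\qed
\end{proof}

\begin{proposition}\label{prop:irredOut}
Every finitely generated subgroup of $\Out(\pi_1(N))$ has a polynomial time
word problem.
\end{proposition}

\begin{proof}
In case (a), $\Out(\pi_1(N))$ embeds in some $\GL_n(\Z)$ \cite{Weh94}. In the
other cases, if $N$ is not Haken, then it is hyperbolic or fibred over a
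triangle orbifold, and $\Out(\pi_1(N))$ is finite.

If $N$ is Haken, then $\Out(\pi_1(N))$ is the full mapping class group of $N$
\cite{Wal68}. We use its description by Johannson
\cite[Sections~25 and~27]{Joh79}; see also \cite{McC91}. A subgroup $E$ of
finite index maps onto a subgroup of finite index in a finite, possibly empty,
product of mapping class groups of surfaces with marked points, and the kernel
is virtually polycyclic. The surfaces are the bases of the Seifert pieces. Up
to finite index, the kernel is generated by twists along the JSJ tori and by
maps that preserve each Seifert fibre.

Mapping class groups of surfaces are automatic \cite{Mos95}, and automaticity
passes to finite direct products and subgroups of finite index \cite{Eps92}.
So Lemmas~\ref{lem:H}(3) and~\ref{lem:extension} apply to $E$.
\qed
\end{proof}

\noindent
{\it Proof of Theorem~\ref{thm:three}.}
By the prime decomposition,
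$$
\pi_1(M) = \pi_1(N_1) * \cdots * \pi_1(N_m) * F_r,
$$
where the $N_i$ are closed, orientable and irreducible. The groups
$\pi_1(N_i)$ are nontrivial, freely indecomposable and not infinite cyclic.
They belong to $\cH$ by Proposition~\ref{prop:irredH}. If
$(m,r) \neq (1,0)$, we apply Corollary~\ref{cor:free}. If $(m,r)=(1,0)$, then
Proposition~\ref{prop:irredH} gives the claim for automorphisms, and
Proposition~\ref{prop:irredOut} gives it for outer automorphisms.
\qed

\section{Open problems}

For reducible $M$, Corollary~\ref{cor:mcg} does not decide whether a mapping
class that acts trivially on $\pi_1(M)$ is a nontrivial product of sphere
twists. We have not determined whether this can be done in polynomial time.
The degree of the polynomial in Theorem~\ref{thm:main} depends on $\nu$, and it
would be desirable to remove this dependence. Finally, our results concern a
fixed group or manifold. One may ask for a version of
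Theorem~\ref{thm:three} in which a triangulation of $M$ is part of the input.

\begin{thebibliography}{99}

\bibitem{Ago13} I.~Agol. The virtual Haken conjecture.
\emph{Doc. Math.} 18, 2013.

\bibitem{Ali02} E.~Alibegovi\'c. Translation lengths in
$\mathrm{Out}(F_n)$. \emph{Geom. Dedicata} 92, 2002.

\bibitem{AFW15} M.~Aschenbrenner, S.~Friedl, H.~Wilton.
\emph{3-Manifold Groups}. EMS, 2015.

\bibitem{BFLW22} L.~Bartholdi, M.~Figelius, M.~Lohrey, A.~Wei{\ss}. Groups
with ALOGTIME-hard word problems and PSPACE-complete compressed word
problems. \emph{ACM Trans. Comput. Theory} 14, 2022.

\bibitem{Bri96} M.~G. Brin. The chameleon groups of Richard J. Thompson:
automorphisms and dynamics. \emph{Publ. Math. IH\'ES} 84, 1996.

\bibitem{Eps92} D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F. Levy,
M.~S. Paterson, W.~P. Thurston. \emph{Word Processing in Groups}. Jones and
Bartlett, 1992.

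\bibitem{Far98} B.~Farb. Relatively hyperbolic groups.
\emph{Geom. Funct. Anal.} 8, 1998.

\bibitem{Hag00} C.~Hagenah. \emph{Gleichungen mit regul\"aren Randbedingungen
\"uber freien Gruppen}. PhD thesis, Universit\"at Stuttgart, 2000.

\bibitem{HaMc90} A.~Hatcher, D.~McCullough. Finite presentation of 3-manifold
mapping class groups. In \emph{Lecture Notes in Math.} 1425. Springer, 1990.

\bibitem{HaWa10} A.~Hatcher, N.~Wahl. Stabilization for mapping class groups
of 3-manifolds. \emph{Duke Math. J.} 155, 2010.

\bibitem{HLM10} N.~Haubold, M.~Lohrey, C.~Mathissen. Compressed conjugacy and
the word problem for outer automorphism groups of graph groups.
arXiv:1003.1233, 2010.

\bibitem{HLM12} N.~Haubold, M.~Lohrey, C.~Mathissen. Compressed decision
problems for graph products and applications to (outer) automorphism groups.
\emph{Internat. J. Algebra Comput.} 22, 2012.

\bibitem{HLS19} D.~Holt, M.~Lohrey, S.~Schleimer. Compressed decision problems
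in hyperbolic groups. In \emph{Proc. STACS}, 2019.

\bibitem{HoRe22} D.~Holt, S.~Rees. The compressed word problem in relatively
hyperbolic groups. \emph{J. Algebra} 607, 2022.

\bibitem{HoRe21} D.~Holt, S.~Rees. The compressed conjugacy problem in
relatively hyperbolic groups. arXiv preprint, 2021.

\bibitem{Joh79} K.~Johannson. \emph{Homotopy Equivalences of 3-Manifolds with
Boundaries}. Lecture Notes in Math. 761. Springer, 1979.

\bibitem{KaLe98} M.~Kapovich, B.~Leeb. 3-manifold groups and nonpositive
curvature. \emph{Geom. Funct. Anal.} 8, 1998.

\bibitem{KoLo18} D.~K\"onig, M.~Lohrey. Evaluation of circuits over nilpotent
and polycyclic groups. \emph{Algorithmica} 80, 2018.

\bibitem{Lif07} Y.~Lifshits. Processing compressed texts: a tractability
border. In \emph{Proc. CPM}, 2007.

\bibitem{Loh14} M.~Lohrey. \emph{The Compressed Word Problem for Groups}.
Springer, 2014.

\bibitem{Loh21} M.~Lohrey. Complexity of word problems for HNN-extensions.
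arXiv:2107.01630, 2021.

\bibitem{LoSchl07} M.~Lohrey, S.~Schleimer. Efficient computation in groups
via compression. In \emph{Proc. CSR}, 2007.

\bibitem{Macd10} J.~Macdonald. Compressed words and automorphisms in fully
residually free groups. \emph{Internat. J. Algebra Comput.} 20, 2010.

\bibitem{McC91} D.~McCullough. Virtually geometrically finite mapping class
groups of 3-manifolds. \emph{J. Differential Geom.} 33, 1991.

\bibitem{Mer70} Ju.~I. Merzljakov. Integer representation of the holomorphs of
polycyclic groups. \emph{Algebra i Logika} 9, 1970.

\bibitem{Mos95} L.~Mosher. Mapping class groups are automatic.
\emph{Ann. of Math.} 142, 1995.

\bibitem{Osi06} D.~V. Osin. Relatively hyperbolic groups: intrinsic geometry,
algebraic properties, and algorithmic problems.
\emph{Mem. Amer. Math. Soc.} 179, 2006.

\bibitem{Osi06e} D.~V. Osin. Elementary subgroups of relatively hyperbolic
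groups and bounded generation. \emph{Internat. J. Algebra Comput.} 16, 2006.

\bibitem{Osi16} D.~V. Osin. Acylindrically hyperbolic groups.
\emph{Trans. Amer. Math. Soc.} 368, 2016.

\bibitem{Pla94} W.~Plandowski. Testing equivalence of morphisms on
context-free languages. In \emph{Proc. ESA}, 1994.

\bibitem{PrWi18} P.~Przytycki, D.~T. Wise. Mixed 3-manifolds are virtually
special. \emph{J. Amer. Math. Soc.} 31, 2018.

\bibitem{RRRS13} S.~Raskhodnikova, D.~Ron, R.~Rubinfeld, A.~Smith. Sublinear
algorithms for approximating string compressibility.
\emph{Algorithmica} 65, 2013.

\bibitem{Schl08} S.~Schleimer. Polynomial-time word problems.
\emph{Comment. Math. Helv.} 83, 2008.

\bibitem{Tuk94} P.~Tukia. Convergence groups and Gromov's metric hyperbolic
spaces. \emph{New Zealand J. Math.} 23, 1994.

\bibitem{Wal68} F.~Waldhausen. On irreducible 3-manifolds which are
sufficiently large. \emph{Ann. of Math.} 87, 1968.

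\bibitem{Weh94} B.~A.~F. Wehrfritz. Two remarks on polycyclic groups.
\emph{Bull. London Math. Soc.} 26, 1994.

\end{thebibliography}

\end{document}
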